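\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\apr}{\alpha'_P}
\renewcommand{\Re}{\mathfrak{Re}\,}

\title{Optimal bounds on the unitarisation dependence of diffractive scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive bounds on the ratio of the U-matrix and eikonal diffractive cross sections which hold for any number of Good-Walker channels.
For a common absorptive and factorised Born term, with a dipole or Gaussian form factor, the single-diffractive ratio lies between 1 and 4 at every energy.
For the full complex pomeron amplitude, with channel-dependent form factors, we obtain the high-energy limit of single and double diffraction in closed form.
For a pomeron intercept of 1.11, the two ratios then lie in the intervals $(2.48,4)$ and $(0.80,4)$, which become $(8/3,4)$ and $(16/15,4)$ if the signature phase is neglected.
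None of these intervals can be narrowed.
We also show that the U matrix still gives more inelastic diffraction when an absorptive Born term is rescaled so that both schemes have the same elastic amplitude.
The asymptotic excess comes from the saturation level of the U matrix: at equal saturation levels, the eikonal gives the larger cross sections.
}

\begin{document}
\maketitle

\section{\label{sec:intro}Introduction}

The exchange of a pomeron with intercept above one must be unitarised before it can describe $pp$ scattering at TeV energies. The two usual prescriptions, the eikonal and the U matrix, fit the forward elastic data equally well \cite{Vanthieghem,Maneyro,Luna}. Hence the choice between them is a systematic uncertainty in any extrapolation to the energies of cosmic rays, and one would like to know how large it can be.

Diffractive dissociation is particularly sensitive to this choice. Vanthieghem, Bhattacharya, Oueslati and Cudell \cite{Vanthieghem} adapted the two-channel Good-Walker model \cite{GW,GLM} to both schemes. They found that fits of equal quality separate at ultra-high energy, where the U-matrix single-diffractive cross section grows faster. Oueslati \cite{Oueslati1} then replaced the two channels by the gamma distribution of couplings of \cite{LL}. The fit was as good, but the U-matrix extrapolation changed. These comparisons are numerical, and each rests on one model of the diffractive states. They do not tell us whether the sign of the effect is general, nor whether its size is limited.

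Some analytic results are available. Anisovich and collaborators \cite{Anisovich1,Anisovich2} showed that dissociation comes asymptotically from the rim of the interaction disk and grows as $\ln s$, for a black as well as for a resonant disk; the coefficients in \cite{Anisovich1} were computed numerically in a specific model. The Pumplin bound \cite{Pumplin}, and its extension beyond the black-disk limit \cite{TT}, constrain diffraction in terms of the elastic amplitude, but do not compare schemes. The U matrix has also been written as a superposition of eikonals in \cite{Oueslati2}, using a spectral representation due to Kancheli, and we shall make use of this idea. To our knowledge, no two-sided bound on the ratio of the two predictions has been given.

Here we obtain such bounds, with the best possible constants and for any number of channels. At finite energy, for an absorptive factorised Born term, the U matrix always gives more single diffraction than the eikonal, and never four times more. At asymptotic energy we keep the signature phase and unequal form factors, so that the model of \cite{Vanthieghem} is included without approximation, and we bound both single and double diffraction. All the results are analytic, and no new fit is involved.

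The paper proceeds as follows. Section~\ref{sec:unit} defines the schemes and the cross sections. In Section~\ref{sec:finite} we compare the schemes at finite energy, first for the same Born term and then for the same elastic amplitude. In Section~\ref{sec:asym} we calculate the high-energy limit, and in Section~\ref{sec:bounds} we bound it. Section~\ref{sec:result} collects the results and relates them to the existing fits.

\section{\label{sec:unit}Unitarisation schemes and Good-Walker cross sections}

We write the proton as a superposition of $N$ eigenstates of the interaction, with probabilities $p_i>0$ and pomeron vertices $V_i(t)$. The Born amplitude for the pair $(i,j)$ is
\begin{equation}
a_{ij}(s,t)=-V_i(t)V_j(t)\left(\frac{s}{s_0}\right)^{\alpha(t)}\ee^{-\ii\pi\alpha(t)/2},
\qquad \alpha(t)=1+\epsilon+\apr t .
\end{equation}
The model of \cite{Vanthieghem} has $N=2$, $p_1=\cos^2\theta$, $p_2=\sin^2\theta$, and
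\begin{equation}
V_1=\frac{V_{pp}\cos^2\theta-V_{DD}\sin^2\theta}{\cos2\theta},\qquad
V_2=\frac{V_{DD}\cos^2\theta-V_{pp}\sin^2\theta}{\cos2\theta},
\label{eq:V12}
\end{equation}
with dipole vertices $V_{aa}=g_{aa}/(1-t/t_{aa})^2$.

The Born partial wave $\chi_{ij}$ is the Fourier transform of $a_{ij}/2s$. It is convenient to use $z_{ij}=-\ii\chi_{ij}$. With $Y=\ln(s/s_0)$ and $t=-\bm q^2$,
\begin{equation}
z_{ij}(s,b)=\frac{1}{2s_0}\int\frac{\ud^2\bm q}{(2\pi)^2}\,V_i(t)V_j(t)\,
\ee^{(\epsilon+\apr t)(Y-\ii\pi/2)}\,\ee^{\ii\bm q\cdot\bm b}.
\label{eq:z}
\end{equation}
The unitarised amplitudes are $X_{ij}=\ii f(z_{ij})$, where the generalised eikonal and U-matrix schemes \cite{CPS} correspond to
\begin{equation}
f_E(z)=\frac{1-\ee^{-\omega z}}{\omega},\qquad f_U(z)=\frac{z}{1+\omega' z}.
\end{equation}
They saturate at $1/\omega$ and $1/\omega'$, and the standard schemes have $\omega=1$ and $\omega'=1/2$.

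We define the averages
\begin{equation}
G_i=\sum_jp_jf(z_{ij}),\qquad \bar G=\sum_ip_iG_i .
\end{equation}
The elastic amplitude is $\ii\bar G$, and the diffractive cross sections are the variances \cite{GW,MP}
\begin{subequations}
\label{eq:sig}
\begin{align}
\frac{\ud\sigma_{sd}}{\ud^2b}&=2\sum_ip_i\,|G_i-\bar G|^2=\sum_{i,i'}p_ip_{i'}\,|G_i-G_{i'}|^2,
\label{eq:sd}\\
\frac{\ud\sigma_{dd}}{\ud^2b}&=\sum_{i,j}p_ip_j\,|f(z_{ij})-G_i-G_j+\bar G|^2,\\
\frac{\ud(\sigma_{sd}+\sigma_{dd})}{\ud^2b}&=\sum_{i,j}p_ip_j\,|f(z_{ij})|^2-|\bar G|^2 .
\label{eq:diff}
\end{align}
\end{subequations}
For $N=2$ these are the expressions of \cite{Vanthieghem}. For a continuum of states, the sums become integrals.

\section{\label{sec:finite}Unitarisation and diffraction at finite energy}

In this section we use the standard values of $\omega$ and $\omega'$, and we make the customary approximation of an absorptive Born term, so that $z_{ij}>0$.

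\paragraph{Same Born term.}
Let the eigenstates have a common form factor, so that
\begin{equation}
z_{ij}=v_iv_j\,\Omega(s,b),
\label{eq:fact}
\end{equation}
with couplings $v_i>0$ which are not all equal. We assume that $\Omega$ is bounded and square-integrable, that it decreases with $b$, and that \emph{$\ln\Omega$ is a convex function of $b^2$}. This is true of a Gaussian. It is also true of the dipole form factor, with any slope $\apr\geq0$, because
\begin{equation}
\frac{\ee^{-\apr Y\bm q^2}}{(1+\bm q^2/t_{pp})^4}
=\frac16\int_0^\infty\ud\gamma\,\gamma^3\ee^{-\gamma}\,\ee^{-(\apr Y+\gamma/t_{pp})\bm q^2}.
\end{equation}
The profile is then a positive superposition of exponentials in $b^2$, and such a superposition has a convex logarithm.

We call $\Sigma(z)$ the density (\ref{eq:sd}) at a point where $\Omega=z$. For $v_i>v_{i'}$, it is built from the positive differences
\begin{equation}
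G_i-G_{i'}=z\sum_jp_jv_j\int_{v_{i'}}^{v_i}\ud v\,f'(vv_jz).
\label{eq:Gdiff}
\end{equation}
As $f_U'(z)=(1+z/2)^{-2}>\ee^{-z}=f_E'(z)$, we have $\Sigma_U>\Sigma_E$ at every impact parameter.

There is no such local bound from above, since $\Sigma_U/\Sigma_E$ diverges as $z\to\infty$. We must integrate over $b$, and we first consider a Gaussian $\Omega=\Omega_0\,\ee^{-b^2/4B}$. In this case
\begin{equation}
\sigma_{sd}=4\pi B\,J(\Omega_0),\qquad J(z)=\int_0^z\frac{\ud z'}{z'}\,\Sigma(z').
\label{eq:J}
\end{equation}
For the eikonal, Eq.~(\ref{eq:Gdiff}) shows that $(G_i-G_{i'})/z$ decreases with $z$. So does $\ud J_E/\ud(z^2)=\Sigma_E/2z^2$, which means that \emph{$J_E$ is an increasing and concave function of $z^2$}. We now use the representation of the U matrix as a superposition of eikonals \cite{Oueslati2},
\begin{equation}
f_U(z)=2\int_0^\infty\ud\gamma\,\ee^{-\gamma}f_E(\gamma z/2).
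\end{equation}
The differences $G_i-G_{i'}$ are linear in $f$, so the Cauchy-Schwarz inequality gives $\Sigma_U(z)\leq4\int\ud\gamma\,\ee^{-\gamma}\Sigma_E(\gamma z/2)$. We integrate over $z$ and apply Jensen's inequality in the variable $\gamma^2$, whose mean is 2:
\begin{equation}
J_U(z)\leq4\int_0^\infty\ud\gamma\,\ee^{-\gamma}J_E(\gamma z/2)\leq4J_E(z/\sqrt2).
\label{eq:JU}
\end{equation}

For a general profile, let $S(u)=\pi b^2$ be the area of the disk on which $\ln\Omega>u$, for $u\leq u_0=\ln\Omega(s,0)$. The inverse of a decreasing convex function is convex, hence $-S'(u)$ is positive and non-increasing. It can thus be written as $\nu([u,u_0])$ for some positive measure $\nu$. For any constant $\lambda>0$, the cross section for the profile $\lambda\Omega$ is then
\begin{equation}
\sigma_{sd}[\lambda\Omega]=-\int_{-\infty}^{u_0}\ud u\,S'(u)\,\Sigma(\lambda\ee^u)=\int\ud\nu(u)\,J(\lambda\ee^{u}),
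\end{equation}
with the same $\nu$ in both schemes. Together with Eq.~(\ref{eq:JU}), this gives our first result:
\begin{equation}
\boxed{\;\sigma_{sd}^E[\Omega]<\sigma_{sd}^U[\Omega]\leq4\,\sigma_{sd}^E[\Omega/\sqrt2]<4\,\sigma_{sd}^E[\Omega]\;}
\label{eq:finite}
\end{equation}
at every energy and for every distribution of the couplings. The ratio tends to 1 for a weak Born term, and we shall see in Section~\ref{sec:bounds} that it can come arbitrarily close to 4. Some condition on the profile is needed, as the ratio is unbounded for a uniform disk of growing opacity.

\paragraph{Growth with energy.}
We can say more if $x=\ln v$ has a positive log-concave density $P'(x)$, with cumulative distribution $P(x)$. This is the case for a log-normal distribution of $v$, and for the gamma distribution of \cite{LL,Oueslati1}, for which $P'\propto\exp[(x-\ee^x)/w]$. For a Gaussian profile, \emph{$\sigma_{sd}^U/\sigma_{sd}^E$ is then a non-decreasing function of the central opacity $\Omega_0$}.

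The proof uses the method of monotone likelihood ratios \cite{Karlin}. It rests on Chebyshev's inequality, which states that two increasing functions of one variable have a non-negative covariance. Let $F(u)=f(\ee^u)$ and $G(a)=\int\ud u\,F(u)P'(u-a)$, so that a state $x$ has $G_i=G(x+\ln z)$. The quotient $F_U'/F_E'$ equals $\ee^z/(1+z/2)^2$ at $z=\ee^u$, and is increasing. Now $\rho(a)=G_U'(a)/G_E'(a)$ is the mean of this quotient with the weight $F_E'(u)P'(u-a)$. By log-concavity, raising $a$ multiplies the weight by an increasing function of $u$. Hence $\rho$ is increasing.

The covariance of the step functions $\Theta(x-a)$ and $\Theta(x-a')$ is $P(a)[1-P(a')]$ for $a<a'$. The variance (\ref{eq:sd}) can therefore be written
\begin{equation}
\Sigma(\ee^u)=4\int_{a<a'}\ud a\,\ud a'\,G'(a)G'(a')\,P(a-u)\,[1-P(a'-u)].
\label{eq:hoeff}
\end{equation}
So $\Sigma_U/\Sigma_E$ is the mean of $\rho(a)\rho(a')$, the weight being the eikonal integrand. Both $P$ and $1-P$ inherit the log-concavity of $P'$ \cite{BB}, so that raising $u$ multiplies this weight by a function which increases in $a$ and in $a'$. At fixed $a$, the variable $a'$ follows a fixed weight restricted to $a'>a$, and the conditional mean of any such function increases with $a$. Applying Chebyshev's inequality first to $a'$ and then to $a$, we find that $\Sigma_U/\Sigma_E$ increases with $u$. Finally, $J_U/J_E$ is the average of $\Sigma_U/\Sigma_E$ over $z<\Omega_0$ with the weight $\Sigma_E/z$, and so increases with $\Omega_0$.

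\paragraph{Same elastic amplitude.}
A fit readjusts the Born term in each scheme to reproduce the elastic data, and one may wonder whether this removes the excess. To answer this, we take arbitrary $z_{ij}=z_{ji}>0$ in the eikonal, without assuming Eq.~(\ref{eq:fact}), and $\lambda z_{ij}$ in the U matrix. The factor $\lambda(s,b)$ is fixed by $\bar G_U=\bar G_E$. It exists and is unique, as $\bar G_U$ increases from 0 to 2 with $\lambda$, and it is smaller than 1 because $f_U>f_E$. The two models now have identical total and differential elastic cross sections.

Let $h(z)=f_U(\lambda z)-f_E(z)$. From
\begin{equation}
\frac1{f_E(z)}-\frac1{f_U(\lambda z)}=\frac1z\left[\frac z2\coth\frac z2-\frac1\lambda\right]
\end{equation}
we see that $h$ changes sign exactly once, from negative to positive, at a point $z_c$. The matching condition is $\sum p_ip_jh(z_{ij})=0$. With the increasing function $H(z)=f_U(\lambda z)+f_E(z)$, Eq.~(\ref{eq:diff}) then gives
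\begin{equation}
\boxed{\;\frac{\ud(\sigma_{sd}+\sigma_{dd})^U}{\ud^2b}-\frac{\ud(\sigma_{sd}+\sigma_{dd})^E}{\ud^2b}
=\sum_{i,j}p_ip_j\,h(z_{ij})\,[H(z_{ij})-H(z_c)]\geq0\;}
\label{eq:matched}
\end{equation}
since every term is non-negative. The inequality is strict unless all the $z_{ij}$ are equal.

The same inequality holds for $\sigma_{sd}$ alone in the two cases used in fits. We set $d_i=G_i^U-G_i^E=\sum_jp_jh(z_{ij})$, which has zero mean. First, take two channels with $z_{11}\leq z_{12}\leq z_{22}$. If $h(z_{12})\geq0$ then $d_2\geq0$, and otherwise $d_1\leq0$. In both cases $d_1\leq0\leq d_2$, so that $G_2^U-G_1^U\geq G_2^E-G_1^E\geq0$. Second, take factorised couplings with a log-concave $P'$. With $a=x+\ln\Omega$ we have $d(a)=\int\ud u\,h(\ee^u)P'(u-a)$. The quotient $P'(u-a)/P'(\ln z_c-a)$ increases with $a$ where $h>0$ and decreases where $h<0$. Hence $d(a)/P'(\ln z_c-a)$ is increasing, and $d$ changes sign once. The argument of Eq.~(\ref{eq:matched}), applied to $d$ and $G^U+G^E$, completes the proof.

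This last statement does not extend to all distributions. Take $z_{ij}=M^{n_i+n_j-5/2}$ with $n=(0,2,3)$, $\lambda=1/M$ and $p=(9/10,\,17/180,\,1/180)$. As $M\to\infty$, $G^E\to(1/180,\,1/10,\,1)$ and $G^U\to(0,\,1/5,\,1/5)$. Both have mean $1/50$, but the mean square is $1/250$ for the U matrix and exceeds $1/180$ for the eikonal. At large finite $M$, a small shift of weight between $p_2$ and $p_3$ restores the exact matching.

\section{\label{sec:asym}Unitarisation and diffraction at asymptotic energy}

We now return to the complex amplitude (\ref{eq:z}), with any finite $N$, any positive $\omega$ and $\omega'$, and a different form factor for each state. We take $0<\epsilon\leq1/4$ and $\apr>0$, and define
\begin{equation}
t_*=\frac{\epsilon}{\apr},\qquad\varphi=\pi\epsilon,\qquad x_i=\ln V_i(t_*).
\end{equation}
We assume that the $V_i$ are analytic and bounded in a half-plane $\Re t<t_2$ with $t_2>t_*$, that they are positive on $[0,t_*]$, and that the $x_i$ are not all equal.

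The two fits of \cite{Vanthieghem} satisfy these conditions. Their central values give $t_*=0.31$ and $0.39$~GeV$^2$, whereas the nearest pole is at $1.37$~GeV$^2$ or above. The vertices (\ref{eq:V12}) are positive if $\tan^2\theta<V_{DD}/V_{pp}<\cot^2\theta$, and the fits have $\tan^2\theta<0.05$ and $0.8<V_{DD}/V_{pp}<1.6$ on $[0,t_*]$.

We choose $\kappa_1$ with $t_*<\kappa_1^2<t_2$, close enough to $\sqrt{t_*}$ that the $V_i$ are positive on $[0,\kappa_1^2]$ and $\epsilon+\apr\kappa_1^2<1$. For $0\leq\kappa\leq\kappa_1$ we can shift the contour in Eq.~(\ref{eq:z}) to $\bm q=\bm l+\ii\kappa\,\bm b/b$. Then $t=\kappa^2-\bm l^2-2\ii\kappa l_\parallel$ stays in the half-plane, and
\begin{equation}
z_{ij}=\frac{\ee^{(\epsilon+\apr\kappa^2)(Y-\ii\pi/2)-\kappa b}}{2s_0}
\int\frac{\ud^2\bm l}{(2\pi)^2}\,V_iV_j\,
\ee^{-\apr(Y-\ii\pi/2)\bm l^2-\pi\apr\kappa l_\parallel+\ii l_\parallel(b-2\apr Y\kappa)} .
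\label{eq:shift}
\end{equation}
For $b>b_1=2\apr Y\kappa_1$ we take $\kappa=\kappa_1$, and find
\begin{equation}
|z_{ij}|\leq C\,\ee^{-(\apr\kappa_1^2-\epsilon)Y-\kappa_1(b-b_1)}.
\end{equation}
The contribution of this region to the cross sections vanishes as $Y\to\infty$.

For $b\leq b_1$ we take $\kappa=b/2\apr Y$, which removes the last term in the exponent of Eq.~(\ref{eq:shift}). After rescaling $\bm l$ by $\sqrt Y$, dominated convergence gives, uniformly in $\kappa$,
\begin{equation}
z_{ij}=V_i(\kappa^2)V_j(\kappa^2)\,\ee^{u-\ii\pi(\epsilon+\apr\kappa^2)/2}\,[1+o(1)],
\qquad u=(\epsilon-\apr\kappa^2)Y-\ln(8\pi\apr s_0Y).
\end{equation}
In terms of $u$, the measure is exactly $\ud^2b=4\pi\apr Y|\ud u|$, and the range of $u$ tends to the whole real line. At fixed $u$ we have $\kappa^2\to t_*$, so that $z_{ij}\to\ee^{u+x_i+x_j-\ii\varphi}$.

For large $Y$, all the $z_{ij}$ lie in a fixed sector $|\arg z|\leq\varphi_1<\pi/2$, and $|z_{ij}|\ee^{-u}$ lies between two positive constants. In this sector $|f(z)|\leq|z|$ and $|f(z)-f(\infty)|\leq C/|z|$ in both schemes. The densities (\ref{eq:sig}) involve only differences of values of $f$, and are thus bounded by $C\ee^{-2|u|}$. We can take the limit under the integral: $\sigma/4\pi\apr Y$ tends to the integral over $u$ of the densities (\ref{eq:sig}), with $f(z_{ij})$ replaced by $F(u+x_i+x_j)$, where now $F(u)=f(\ee^{u-\ii\varphi})$.

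The eigenstates now differ only by translations in $u$, which suggests a Fourier transform. Rotating the contour to real $z$, we have
\begin{equation}
\int\ud u\,F'(u)\,\ee^{\ii ku}=\ee^{-k\varphi}\int_0^\infty\ud z\,f'(z)\,z^{\ii k}
=\ee^{-k\varphi}\times
\begin{cases}
\omega^{-1-\ii k}\,\Gamma(1+\ii k)&\text{(eikonal)},\\
\omega'^{\,-1-\ii k}\,\Gamma(1+\ii k)\Gamma(1-\ii k)&\text{(U matrix)}.
\end{cases}
\end{equation}
We introduce
\begin{equation}
m(k)=|\Gamma(1+\ii k)|^2=\frac{\pi k}{\sinh\pi k},\qquad
\phi(k)=\sum_ip_i\ee^{-\ii kx_i},\qquad\psi(k)=|\phi(k)|^2 .
\end{equation}
The transform of $G_i-\bar G$ is that of $F'$ multiplied by $\ii\phi\,(\ee^{-\ii kx_i}-\phi)/k$. For the double-diffractive amplitude, the factor is $\ii(\ee^{-\ii kx_i}-\phi)(\ee^{-\ii kx_j}-\phi)/k$. Since $\sum_ip_i|\ee^{-\ii kx_i}-\phi|^2=1-\psi$ and $\psi$ is even, Plancherel's theorem leads to
\begin{equation}
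\boxed{\;\sigma_{r}^E\sim\frac{4\pi\apr}{\omega^2}\,I_1^{r}\,\ln\frac s{s_0},\qquad
\sigma_{r}^U\sim\frac{4\pi\apr}{\omega'^2}\,I_2^{r}\,\ln\frac s{s_0}\;}
\label{eq:asym}
\end{equation}
for $r=sd$ and $dd$, where
\begin{subequations}
\label{eq:I}
\begin{align}
I_n^{sd}&=2\int_{-\infty}^\infty\frac{\ud k}{2\pi}\,m(k)^n\cosh(2\varphi k)\,\frac{\psi(1-\psi)}{k^2},\\
I_n^{dd}&=\int_{-\infty}^\infty\frac{\ud k}{2\pi}\,m(k)^n\cosh(2\varphi k)\,\frac{(1-\psi)^2}{k^2}.
\end{align}
\end{subequations}
The overall coupling and any common form factor have dropped out. The proton enters only through $\psi$, and the scheme only through its saturation level and the power of $m$.

\section{\label{sec:bounds}Bounds on the asymptotic ratios}

As $0<m(k)<1$ for $k\neq0$, Eqs.~(\ref{eq:I}) immediately give $I_2^r<I_1^r$. The lower bounds need more work, because $m$ vanishes at large $k$. They follow from the fact that $\psi$ is not arbitrary, but is the Fourier transform of a probability distribution.

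We define the kernels
\begin{equation}
K_n(\Delta)=\int\frac{\ud k}{2\pi}\,m(k)^n\cosh(2\varphi k)\cos k\Delta ,
\label{eq:K}
\end{equation}
and denote by $\langle\,\cdot\,\rangle$ the average over $A=x_i-x_j$ with weights $p_ip_j$. Then $\psi=\langle\cos kA\rangle$, and $(1-\psi)/k^2$ is the Fourier transform of
\begin{equation}
\tau(\Delta)=\tfrac12\big\langle\max(|A|-|\Delta|,0)\big\rangle .
\end{equation}
This function is non-negative, even, and non-increasing for $\Delta>0$. It is thus a positive superposition of centred boxes, and the convolution $\tau*\tau$, being a superposition of centred trapezoids, has the same three properties. Parseval's relation, and one integration by parts in the second case, give
\begin{equation}
I_n^{sd}=2\int\ud\Delta\,K_n(\Delta)\,\langle\tau(\Delta-A)\rangle,\qquad
I_n^{dd}=2\int_0^\infty\ud\Delta\,[-K_n'(\Delta)]\,[-(\tau*\tau)'(\Delta)] .
\label{eq:IK}
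\end{equation}
The weights which multiply $K_n$ and $-K_n'$ are non-negative and do not depend on the scheme. So it is enough to compare the kernels point by point.

For this we need a representation of $K_2$ in which $K_1$ appears as an end point. We use the Fourier integral (see \cite{GR}, Eq.~3.983.1)
\begin{equation}
\int_{-\infty}^\infty\frac{\ee^{\ii k\Delta}\,\ud\Delta}{\cosh\Delta+\cosh\eta}=\frac{2\pi\sin k\eta}{\sinh\eta\,\sinh\pi k}.
\label{eq:GR}
\end{equation}
At $\eta=0$, it shows that $m$ is the transform of $\ell(\Delta)=1/[2(1+\cosh\Delta)]$. We multiply Eq.~(\ref{eq:GR}) by $\frac12\tanh^2(\eta/2)$ and integrate over $\eta>0$. As $\tanh^2(\eta/2)/\sinh\eta=-2\ell'(\eta)$, the right-hand side becomes
\begin{equation}
-\frac{2\pi}{\sinh\pi k}\int_0^\infty\ud\eta\,\ell'(\eta)\sin k\eta=m(k)^2 .
\end{equation}
The factor $\cosh2\varphi k$ in Eq.~(\ref{eq:K}) amounts to taking the real part at $\Delta+2\ii\varphi$. Hence
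\begin{equation}
K_1=\tfrac12R_0,\qquad K_2=\tfrac12\int_0^\infty\ud\eta\,\tanh^2\frac\eta2\;R_\eta,\qquad
R_\eta(\Delta)=\Re\frac1{\cosh(\Delta+2\ii\varphi)+\cosh\eta}.
\label{eq:rep}
\end{equation}

We set $c=\cos2\varphi$, which lies in $[0,1]$ for $\epsilon\leq1/4$, together with $\beta=1-c^2$, $y=\cosh\Delta-1$ and $\mu=c+\cosh\eta$. Then
\begin{equation}
R_\eta=\frac{\mu+cy}{(\mu+cy)^2+\beta y(y+2)}>0,\qquad
-\frac{\partial R_\eta}{\partial y}=\frac{c\mu^2+2\beta\mu+2\mu y+cy^2}{[\mu^2+2(c\mu+\beta)y+y^2]^2}>0 .
\label{eq:R}
\end{equation}
The first relation gives
\begin{equation}
\frac{R_\eta(0)}{R_\eta(\Delta)}=1+\frac{cy}{\mu}+\frac{\beta y(y+2)}{\mu(\mu+cy)},
\end{equation}
which is strictly decreasing in $\mu$ for $\Delta\neq0$. So $R_\eta(\Delta)>R_\eta(0)R_0(\Delta)/R_0(0)$ for $\eta>0$, and integration over $\eta$ yields
\begin{equation}
K_2(\Delta)>r_{sd}\,K_1(\Delta),\qquad r_{sd}=\frac{K_2(0)}{K_1(0)}.
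\label{eq:Ksd}
\end{equation}

The second relation in Eq.~(\ref{eq:R}), divided by its value at $y=0$, equals $Q(\mu,y/\mu)$, with
\begin{equation}
Q(\mu,\zeta)=\left[1+\frac{2\zeta+c\zeta^2}{c+2\beta/\mu}\right]\Big[1+2(c+\beta/\mu)\zeta+\zeta^2\Big]^{-2}.
\end{equation}
At fixed $\zeta$, both factors are non-decreasing in $\mu$. At the end point $\mu_0=1+c$ we have $\beta/\mu_0=1-c$, and
\begin{equation}
Q(\mu_0,\zeta)=\frac{2-c+2\zeta+c\zeta^2}{(2-c)(1+\zeta)^4}.
\end{equation}
This is strictly decreasing in $\zeta$, because the logarithmic derivative of the numerator is at most $2/(1+\zeta)$ when $c\leq1$. For $\eta>0$ and $y>0$, we thus have
\begin{equation}
Q(\mu,y/\mu)\geq Q(\mu_0,y/\mu)>Q(\mu_0,y/\mu_0).
\end{equation}
Now $-R_\eta'(\Delta)=-R_\eta''(0)\,Q(\mu,y/\mu)\sinh\Delta$, with $R''_\eta(0)<0$. Integration over $\eta$ gives, for $\Delta>0$,
\begin{equation}
-K_2'(\Delta)>-r_{dd}\,K_1'(\Delta),\qquad r_{dd}=\frac{K_2''(0)}{K_1''(0)}.
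\label{eq:Kdd}
\end{equation}
Inserting Eqs.~(\ref{eq:Ksd}) and (\ref{eq:Kdd}) into Eq.~(\ref{eq:IK}), we obtain, for any number of channels,
\begin{equation}
\boxed{\;r_{sd}<\frac{\omega'^2}{\omega^2}\lim_{s\to\infty}\frac{\sigma_{sd}^U}{\sigma_{sd}^E}<1,\qquad
r_{dd}<\frac{\omega'^2}{\omega^2}\lim_{s\to\infty}\frac{\sigma_{dd}^U}{\sigma_{dd}^E}<1\;}
\label{eq:main}
\end{equation}

To evaluate the constants, we note that $m^2$ is the transform of the elementary convolution
\begin{equation}
(\ell*\ell)(\Delta)=\frac{\Delta\coth(\Delta/2)-2}{4\sinh^2(\Delta/2)}=\frac12\frac{\ud^2}{\ud\Delta^2}\left[\Delta\coth\frac\Delta2\right].
\label{eq:ll}
\end{equation}
At $\Delta=2\ii\varphi$, this gives $K_2(0)=(1-\varphi\cot\varphi)/(2\sin^2\varphi)$, while $K_1(0)=1/(4\cos^2\varphi)$. From Eq.~(\ref{eq:K}), $K_n''(0)=-\frac14\partial_\varphi^2K_n(0)$. Hence
\begin{subequations}
\label{eq:r}
\begin{align}
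r_{sd}&=2\cot^2\varphi\,(1-\varphi\cot\varphi),\\
r_{dd}&=4\cot^4\varphi\;\frac{1+2\cos^2\varphi-\varphi\cot\varphi\,(2+\cos^2\varphi)}{1+2\sin^2\varphi}.
\end{align}
\end{subequations}
If the signature phase is neglected, the derivation holds with $\varphi=0$, and $r_{sd}=2/3$, $r_{dd}=4/15$.

It remains to show that the four bounds are optimal, and two channels are enough for this. With $\delta=|\ln[V_2(t_*)/V_1(t_*)]|$, we have $1-\psi=\sin^22\theta\,\sin^2(k\delta/2)$, and Eqs.~(\ref{eq:I}) reduce to
\begin{subequations}
\label{eq:two}
\begin{align}
I_n^{sd}&=\tfrac12\sin^22\theta\cos^22\theta\;D_n(\delta)+\tfrac18\sin^42\theta\;D_n(2\delta),\\
I_n^{dd}&=\tfrac1{16}\sin^42\theta\,\big[4D_n(\delta)-D_n(2\delta)\big].
\end{align}
\end{subequations}
Here $D_n$ is defined by $D_n''=2K_n$ and $D_n(0)=D_n'(0)=0$, so that Eqs.~(\ref{eq:rep}) and (\ref{eq:ll}) give
\begin{equation}
D_1(\delta)=\ln\frac{\cosh\delta+\cos2\varphi}{1+\cos2\varphi},\qquad
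D_2(\delta)=\frac{\delta\sinh\delta+2\varphi\sin2\varphi}{\cosh\delta-\cos2\varphi}-2\varphi\cot\varphi .
\label{eq:D}
\end{equation}
As $\delta\to0$, we have $D_n=K_n(0)\delta^2+K_n''(0)\delta^4/12+\dots$, and the ratios $I_2^r/I_1^r$ tend to $r_{sd}$ and $r_{dd}$. As $\delta\to\infty$, both $D_n$ behave as $\delta+O(1)$, and both ratios tend to 1. By continuity, every value allowed by Eq.~(\ref{eq:main}) for either ratio is reached by some two-channel model.

Finally, the integral $J(\infty)$ of Eq.~(\ref{eq:J}) equals $I_1^{sd}$ for the standard eikonal and $4I_2^{sd}$ for the standard U matrix, at $\varphi=0$ and $x_i=\ln v_i$. Hence the factor 4 in Eq.~(\ref{eq:finite}) is also optimal.

\section{\label{sec:result}Results}

Table~\ref{tab:bounds} shows the ranges (\ref{eq:main}) for the standard schemes, and for the intercepts found in \cite{Vanthieghem}. The faster growth of single diffraction observed there for the U matrix is, asymptotically, a property of every model of the class of Section~\ref{sec:asym}. For a common input with these intercepts, the coefficient of $\ln s$ is at least 2.4 times, and less than 4 times, that of the eikonal. Adding channels cannot widen this range. Double diffraction behaves differently: once the signature phase is kept, the U matrix can give up to about 20\% less than the eikonal.

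\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|}
\hline
Born term & $\lim\sigma^U_{sd}/\sigma^E_{sd}$ & $\lim\sigma^U_{dd}/\sigma^E_{dd}$\\
\hline
absorptive & $(8/3,\ 4)$ & $(16/15,\ 4)$\\
complex, $\epsilon=0.10$ & $(2.51,\ 4)$ & $(0.84,\ 4)$\\
complex, $\epsilon=0.11$ & $(2.48,\ 4)$ & $(0.80,\ 4)$\\
complex, $\epsilon=0.12$ & $(2.44,\ 4)$ & $(0.76,\ 4)$\\
\hline
\end{tabular}
\caption{\label{tab:bounds}Exact ranges of the asymptotic ratios for $\omega=1$, $\omega'=1/2$ and any number of channels. The decimal entries are $4r_{sd}$ and $4r_{dd}$, from Eqs.~(\ref{eq:r}), rounded to two places.}
\end{table}

Equation~(\ref{eq:main}) also identifies the origin of the excess. The rational form of the U matrix by itself \emph{reduces} asymptotic diffraction: for $\omega'\geq\omega$, the eikonal gives the larger $\sigma_{sd}$ and $\sigma_{dd}$ for every distribution of eigenstates. The excess comes entirely from the factor $(\omega/\omega')^2$, that is, from saturation above the black-disk limit. The U matrix gives the larger $\sigma_{sd}$ for every distribution if and only if $\omega'/\omega\leq\sqrt{r_{sd}}$, which is $0.79$ for $\epsilon=0.11$. Freeing $\omega$ and $\omega'$ was found in \cite{Vanthieghem} to change the quality of the fits very little, but we see that these parameters control the extrapolation.

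For the two-channel model, Eqs.~(\ref{eq:asym}), (\ref{eq:two}) and (\ref{eq:D}) give the leading behaviour in elementary functions. As $K_n>0$, the functions $D_n$ are strictly convex, and $D_n(2\delta)>2D_n(\delta)$. It follows that in either scheme
\begin{equation}
\lim_{s\to\infty}\frac{\sigma_{dd}}{\sigma_{sd}}\leq\frac{4D_n(\delta)-D_n(2\delta)}{2D_n(2\delta)}<\frac12 .
\end{equation}

Cosmic-ray energies are not asymptotic, and there the relevant bound is Eq.~(\ref{eq:finite}). To indicate where the ratio lies within it, we take a Gaussian profile and a narrow distribution of couplings around $v=1$. Then $\Sigma(z)\propto[zf'(z)]^2$, and
\begin{equation}
\frac{\sigma_{sd}^U}{\sigma_{sd}^E}=\frac83\,\frac{\Omega_0^2\,(6+\Omega_0)}{(2+\Omega_0)^3\,[1-(1+2\Omega_0)\ee^{-2\Omega_0}]}.
\end{equation}
Replacing the dipole by a Gaussian of the same slope gives $\Omega_0=g_{pp}^2\ee^{\epsilon Y}/8\pi s_0B$, with $B=\apr Y+4/t_{pp}$. We use the elastic U-matrix parameters of \cite{Vanthieghem} ($\epsilon=0.10$, $\apr=0.37$~GeV$^{-2}$, $g_{pp}=7.5$, $t_{pp}=2.5$~GeV$^2$) and $s_0=1$~GeV$^2$. Then $\Omega_0\approx1.7$ at $\sqrt s=13$~TeV, and $\Omega_0\approx2.7$ at $E_{\rm lab}=10^{11}$~GeV. The corresponding ratios are about 1.4 and 1.7. These two numbers are only an illustration, as the fitted distributions are not narrow.

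The scope of the bounds should be kept in mind. They compare the schemes for the same eigenstates. This condition cannot be dropped, since Eqs.~(\ref{eq:two}) show that the coefficient of $\ln s$ takes any positive value in either scheme as $\delta$ varies. For two independent fits, one should use Eq.~(\ref{eq:asym}) with the parameters of each. The finite-energy results neglect the real part of the Born term, and Eq.~(\ref{eq:finite}) also requires a common form factor. Lastly, we have treated only Good-Walker diffraction, without triple-pomeron contributions.

\section{Conclusions}

We have determined how much the choice between the eikonal and the U matrix can change diffractive cross sections, for a given pomeron input and an arbitrary number of channels.

For an absorptive factorised Born term, the U-matrix single-diffractive cross section lies between one and four times the eikonal one at all energies. For a Gaussian profile and gamma-distributed or log-normal couplings, the ratio rises monotonically with the opacity. The excess of inelastic diffraction survives when the Born term is rescaled to keep the elastic amplitude fixed.

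For the complex pomeron amplitude, we have obtained the coefficients of $\ln s$ for single and double diffraction, and the exact ranges of their ratios in the two schemes. These ranges depend only on the pomeron intercept and on the saturation levels, and they are already filled by two-channel models.

The trend seen in the fits of \cite{Vanthieghem} is thus general, and its size is limited. Its asymptotic form reflects the saturation of the amplitude beyond the black-disk limit, which is therefore the assumption to vary when one estimates the uncertainty on diffraction at the highest energies.

\end{document}
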